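\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\GL}[1]{\mathrm{GL}(#1,\C)}
\newcommand{\SL}[1]{\mathrm{SL}(#1,\C)}
\newcommand{\SO}[1]{\mathrm{SO}(#1,\C)}
\newcommand{\Sp}[1]{\mathrm{Sp}(#1,\C)}
\newcommand{\Spin}[1]{\mathrm{Spin}(#1,\C)}
\newcommand{\so}[1]{\mathfrak{so}(#1,\C)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title[Character Varieties of Abelian Groups via Eigenvalues]
{Character Varieties of Abelian Groups\\ via Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sikora's theorem that, for a reductive group $G$
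with maximal torus $\T$ and Weyl group $W$, the variety $\T^N/W$ normalizes
an irreducible component of the $G$-character variety of $\Z^N$, and is
isomorphic to that component when $G$ is classical. Beyond textbook facts on
algebraic groups, the proof uses only linear algebra.

The same method gives the isomorphism for the Spin groups and for $G_2$.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Fix an integer $N\geq 1$ and a reductive algebraic group $G$ over $\C$, not
necessarily connected.\footnote{All our arguments are valid over any
algebraically closed field of characteristic zero.} The conjugation invariant
regular functions on the algebraic set $\Hom(\Z^N,G)$ form the coordinate ring
of the character variety
$$X_G(\Z^N)=\Hom(\Z^N,G)/\!/G.$$
Let $\T$ be a maximal torus of $G$ and let $W=N_G(\T)/Z_G(\T)$ be the Weyl
group. Restricting invariant functions to $\T^N=\Hom(\Z^N,\T)$ defines a
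morphism
$$\chi:\T^N/W\to X_G(\Z^N).$$
Extending the work of Thaddeus for $N=2$, \cite{Th}, Sikora proved that $\chi$
is the normalization of an irreducible component of $X_G(\Z^N)$ and that for
classical groups it is an isomorphism onto that component, \cite{S1}. In this
paper we give a simpler proof of these results.

In \cite{S1}, the component is identified by computing twisted cohomology, the
tangent space to the representation scheme, and the dimension of the quotient.
The normalization statement rests on the theory of completely reducible
representations and on the isomorphism $G/\!/G=\T/W$. We replace all of this
with two observations about a faithful representation of $G$: eigenvalues are
roots of the characteristic polynomial, and a matrix commuting with a generic
element of $\T$ commutes with all of $\T$. (The use of generic semisimple
elements to study commuting tuples is classical, cf.~\cite{Ri}.)

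For classical groups, \cite{S1} runs an induction on monomials in each type and
evaluates the multilinear invariants of \cite{S2} on the torus. We need neither
step. The ring $\C[\T^N]^W$ is spanned by products $a(x_1)\cdots a(x_n)$, where
$a$ is a single element of the group algebra of $\Z^N$, and each such product
can be read off the eigenvalues of the single matrix $\rho(a)$.

The closest precedents for this second argument concern commuting tuples in Lie
algebras. Vaccarino related symmetric tensors to invariants of commuting
matrices through the determinant, \cite{Va}. The splitting into even and odd
polynomials and the Pfaffian appear in the work of Chen and Ng\^o, \cite{CN},
and of Song, Xia and Xu, \cite{SXX}. We borrow these devices. Those papers aim
at the harder problem of determining the invariants of the commuting
\emph{scheme}, and we use none of their results. In particular, we never need to
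know generators of a ring of $G$-invariants.

%
\section{Main results}
%

Denote the image of $\chi$ by $X_G^0(\Z^N)$. The following is
\cite[Thm.~2.1]{S1}. As there, $\Sp{n}$ is the symplectic group of $\C^{2n}$.

\begin{theorem}[Proof in Sec.~\ref{s_general} and \ref{s_classical}]
\label{main}\ \\
(1) $X_G^0(\Z^N)$ is an irreducible component of $X_G(\Z^N)$.\\
(2) The map $\chi:\T^N/W\to X_G^0(\Z^N)$ is its normalization.\\
(3) If $G$ is one of $\GL{n}$, $\SL{n}$, $\Sp{n}$, $\SO{n}$, then this map is
an isomorphism, for all $n$ and $N$.
\end{theorem}

Sikora asked whether (3) holds for the Spin groups and the exceptional groups,
\cite[Problem 2.3]{S1}. Our proof of (3) adapts to answer a part of that
question. This addition plays no role in the proof of Theorem \ref{main}.

\begin{theorem}[Proof in Sec.~\ref{s_spin}]\label{spin}\ \\
Let $G$ be connected, with all simple factors of types $A$, $B$, $C$, $D$ or
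$G_2$. Then $\chi:\T^N/W\to X_G^0(\Z^N)$ is an isomorphism for every $N$.
\end{theorem}

The Lie algebra analogue of Theorem \ref{spin} is due to Hunziker, \cite{Hu}.
We do not treat the types $F_4$, $E_6$, $E_7$, $E_8$. For $N=2$ no restriction
on the type is necessary, since the scheme of commuting pairs in a connected
reductive group is normal by a recent theorem of Sempliner and Yang, \cite{SY};
cf.~also \cite{Jo,LNY}.\footnote{The Lie algebra analogue for all types and all
$N$ is stated in the preprint \cite{Ka}. The argument there needs restriction
to the Cartan subalgebra to be injective on the algebra generated by
polarizations (Lemma 6.1). For pairs in $\mathfrak{sl}(2,\C)$, however,
$\Tr(x^2)\Tr(y^2)-\Tr(xy)^2$ is a non-zero element of the kernel.}

%
\section{Proof of Theorem \ref{main}(1) and (2)}
\label{s_general}
%

Let $G^\circ$ be the identity component of $G$ and let
$\pi:\Hom(\Z^N,G)\to X_G(\Z^N)$ be the quotient map. We use three standard
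facts.

\begin{itemize}
\item[(a)] The semisimple part of any element of $G^\circ$ is conjugate to an
element of $\T$, and $\T$ is its own centralizer in $G^\circ$,
\cite[4.4, 11.3, 11.10, 13.17]{Bo}.
\item[(b)] Every fiber of $\pi$ contains exactly one closed orbit, and the
boundary of an orbit consists of orbits of smaller dimension,
\cite[\S 1.3, \S 4.4]{PV}.
\item[(c)] In characteristic zero, a dominant morphism of irreducible varieties
which is injective on a non-empty open set is birational,
\cite[Thm.~5.1.6]{Sp}.
\end{itemize}

Throughout the paper, $R\subset \C[\T^N]^W$ denotes the algebra of restrictions
to $\T^N$ of the invariant regular functions on $\Hom(\Z^N,G)$.

Embed $G$ as a closed subgroup of some $\mathrm{GL}(V)$. Let
$\mu_1,\dots,\mu_m$ be the distinct weights of $\T$ on $V$ and let
$V_1,\dots,V_m$ be their weight spaces.

\begin{lemma}\label{finite}
The morphism $\chi$ is finite.
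\end{lemma}

\begin{proof}
Since the $\mu_k^{\pm1}$ generate $\C[\T]$, the algebra $\C[\T^N]$ is generated
by finitely many functions $\rho\mapsto\mu_k(\rho(\gamma))$, with
$\gamma\in\Z^N$. Such a function is a root of the monic polynomial
$\det(z-\rho(\gamma))\in R[z]$. Hence $\C[\T^N]$ is a finite module over the
Noetherian ring $R$, and so is its submodule $\C[\T^N]^W$.
\end{proof}

For $g\in G$ put $\delta(g)=\det\big(\Tr g^{i+j}\big)_{0\leq i,j<m}$.
If $t\in\T$ then $\Tr t^{i+j}=\sum_k \mu_k(t)^i\cdot\dim V_k\cdot\mu_k(t)^j$,
so Vandermonde's formula gives
\begin{equation}\label{e-delta}
\delta(t)=\prod_k\dim V_k\cdot\prod_{k<l}\big(\mu_k(t)-\mu_l(t)\big)^2.
\end{equation}
Let $e_1$ be the first generator of $\Z^N$. The function
$\rho\mapsto\delta(\rho(e_1))$ on the open and closed subset
$\Hom(\Z^N,G^\circ)$, extended by zero, is an invariant regular function on
$\Hom(\Z^N,G)$. Let $U\subset X_G(\Z^N)$ be the open set where it does not
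vanish. By \eqref{e-delta}, $U$ is not empty.

\begin{lemma}\label{generic}
Every $\rho\in\pi^{-1}(U)$ is conjugate to a point of $\T^N$. If
$\rho\in\pi^{-1}(U)\cap\T^N$, then the stabilizer of $\rho$ in $G^\circ$ is
$\T$.
\end{lemma}

\begin{proof}
Let $t\in\T$ and $\delta(t)\neq0$. By \eqref{e-delta}, the eigenspaces of $t$
are $V_1,\dots,V_m$. An element of $G^\circ$ commuting with $t$ preserves them.
Therefore it commutes with $\T$ and, by (a), it belongs to $\T$. Taking
$t=\rho(e_1)$ proves the second claim.

For the first claim, use (a) to conjugate $\rho$ so that the semisimple part
$t$ of $\rho(e_1)$ lies in $\T$. Then $\delta(t)=\delta(\rho(e_1))\neq0$. Being
a polynomial in $\rho(e_1)$, $t$ commutes with $\rho(\Z^N)\subset G^\circ$.
Hence $\rho(\Z^N)\subset\T$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(1):}
The set $X_G^0(\Z^N)$ is irreducible. It is closed by Lemma \ref{finite} and it
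contains $U$ by Lemma \ref{generic}. If $Z$ is an irreducible component of
$X_G(\Z^N)$ containing $X_G^0(\Z^N)$, then the non-empty open set $U$ is dense
in $Z$. Hence $Z=X_G^0(\Z^N)$.
\qed\medskip

\noindent{\bf Proof of Theorem \ref{main}(2):}
Suppose that $\rho,\rho'\in\T^N$ have the same image $u\in U$. By Lemma
\ref{generic}, all orbits in $\pi^{-1}(u)$ have dimension $\dim G-\dim\T$. By
(b), they are all closed, and so there is only one. Thus $\rho'=g\rho g^{-1}$
for some $g\in G$. Comparing the stabilizers in $G^\circ$ gives
$g\T g^{-1}=\T$, that is, $\rho'\in W\rho$. Therefore $\chi$ is injective on
$\chi^{-1}(U)$ and, by (c), birational onto $X_G^0(\Z^N)$. Since $\chi$ is
finite and $\T^N/W$ is normal, $\chi$ is the normalization.
\qed

%
\section{Proof of Theorem \ref{main}(3)}
\label{s_classical}
%

The coordinate ring of the closed set $X_G^0(\Z^N)$ is $R$, so we have to show
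that $R=\C[\T^N]^W$.

From now on we write $\Z^N$ multiplicatively. Let $A$ be its group algebra. For
$a=\sum c_\gamma\gamma\in A$, a character $x:\Z^N\to\C^*$, and a matrix
representation $\rho$, put
$$a(x)=\sum c_\gamma\, x(\gamma),\qquad \rho(a)=\sum c_\gamma\,\rho(\gamma).$$
The first formula identifies $A$ with the ring of regular functions of a
character $x$, and $A^{\otimes n}$ with the ring of regular functions of $n$
characters $x_1,\dots,x_n$. In particular,
$$a^{\otimes n}=a(x_1)\cdots a(x_n).$$
For every subspace $E\subset A$,
\begin{equation}\label{e-span}
(E^{\otimes n})^{S_n}\ \text{ is spanned by the }\ a^{\otimes n},\quad a\in E,
\end{equation}
because $\sum_{w\in S_n}a_{w(1)}\otimes\dots\otimes a_{w(n)}$ is the
coefficient of $s_1\cdots s_n$ in $(\sum s_ia_i)^{\otimes n}$.
\medskip

\noindent{\bf The groups $\GL{n}$ and $\SL{n}$.}
The points of $\T^N$ are the representations $\rho=\diag(x_1,\dots,x_n)$, with
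$x_1\cdots x_n=1$ for $\SL{n}$, and $W=S_n$. By \eqref{e-span}, the functions
$a^{\otimes n}$ span $\C[\T^N]^W$. (For $\SL{n}$, first extend a given
invariant to an element of $A^{\otimes n}$ and average it over $S_n$.) They
belong to $R$, since on $\T^N$
$$a^{\otimes n}=\det\rho(a).$$

\noindent{\bf The groups $\Sp{n}$, $\SO{2n+1}$ and $\SO{2n}$.}
In a basis made of hyperbolic pairs, the points of $\T^N$ are the
representations
$$\rho=\diag(x_1,x_1^{-1},\dots,x_n,x_n^{-1}),$$
with one more basis vector and one more entry $1$ for $\SO{2n+1}$. The group
$W$ permutes the $x_i$ and inverts any number of them, or any even number for
$\SO{2n}$. Write
$$A=A_+\oplus A_-,\qquad A_\pm=\{a\in A:\ a(x^{-1})=\pm a(x)\}.$$
Inverting $x_i$ multiplies the summand
$A_{\ve_1}\otimes\dots\otimes A_{\ve_n}$ of $A^{\otimes n}$ by the sign
$\ve_i$. Therefore
\begin{equation}\label{e-inv}
\C[\T^N]^W=
\begin{cases}
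(A_+^{\otimes n})^{S_n} & \text{for }\Sp{n},\ \SO{2n+1},\\
(A_+^{\otimes n})^{S_n}\oplus(A_-^{\otimes n})^{S_n} & \text{for }\SO{2n}.
\end{cases}
\end{equation}
By \eqref{e-span}, it remains to show that $a^{\otimes n}\in R$ in two cases.

Let $a\in A_+$. On $\T^N$ we have
$$\Tr\big(\rho(a)^k\big)=2\sum_{i=1}^n a(x_i)^k+\text{constant}.$$
Thus $R$ contains the power sums of $a(x_1),\dots,a(x_n)$ and, by Newton's
identities, it contains their product $a^{\otimes n}$.

Let $a\in A_-$ and $G=\SO{2n}$. In our basis
$G=\{g:\ gJg^T=J,\ \det g=1\}$, where $J$ is block diagonal with blocks
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $g\in G$ we
have $(gJ)^T=g^{-1}J$. Since $a$ is a linear combination of elements
$\gamma-\gamma^{-1}$, the matrix $\rho(a)J$ is skew-symmetric for every
$\rho:\Z^N\to G$. Conjugating $\rho$ by $g\in G$ changes this matrix to
$g\,\rho(a)J\,g^T$, so its Pfaffian is an invariant function of $\rho$. On
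$\T^N$ the matrix is block diagonal with blocks
$\left(\begin{smallmatrix}0&a(x_i)\\-a(x_i)&0\end{smallmatrix}\right)$. Hence
$$a^{\otimes n}=\Pf\big(\rho(a)J\big)\in R.$$
This completes the proof of Theorem \ref{main}.
\qed

%
\section{Proof of Theorem \ref{spin}}
\label{s_spin}
%

Again we show that $R=\C[\T^N]^W$. For the weights and the Weyl groups used
below, cf.~\cite[\S 20, \S 22, \S 23]{FH}.
\medskip

\noindent{\bf The group $\Spin{d}$, for $d=2n$ or $2n+1$, $d\geq 3$.}
The torus $\T$ is the quotient of $(\C^*)^n$ by the group of sign vectors with
product $1$. A point $\rho\in\T^N$ is thus represented by characters
$y_1,\dots,y_n$, and its image in $\SO{d}$ has $x_i=y_i^2$. The group $W$
permutes and inverts the $y_i$ as before, and
$$\C[\T^N]=\bigoplus_c\,(A^c)^{\otimes n},$$
where $c$ runs over the classes of $\Z^N$ modulo squares and $A^c\subset A$ is
the span of $c$. Each $A^c$ is stable under inversion, so the argument for
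\eqref{e-inv} applies to each summand. Together with \eqref{e-span}, it shows
that $\C[\T^N]^W$ is spanned by the functions
\begin{equation}\label{e-spin}
\prod_{i=1}^n\Big(y_i(\gamma)\,a(x_i)\pm y_i(\gamma)^{-1}a(x_i^{-1})\Big),
\qquad \gamma\in\Z^N,\ a\in A.
\end{equation}
Here the sign is the same in all factors, and the minus occurs only for $d=2n$.

Let $S$ be the $2^n$-dimensional spin module, and let $\sigma$ denote the
action on it of both $G$ and $\so{d}$. It has a basis $s_\ve$, for
$\ve\in\{\pm1\}^n$, such that for $\rho\in\T^N$
$$\sigma(\rho(\gamma))\,s_\ve=\prod_i y_i(\gamma)^{\ve_i}\,s_\ve,$$
and such that $\diag(h_1,-h_1,h_2,-h_2,\dots)\in\so{d}$ multiplies $s_\ve$ by
$\frac12\sum_i\ve_ih_i$. For $d=2n$, the operator
$\eta:s_\ve\mapsto\ve_1\cdots\ve_n\,s_\ve$ commutes with $G$, its eigenspaces
being the half-spin modules.

Write $a=a_++a_-$ with $a_\pm\in A_\pm$, and form the matrices $\rho(a_\pm)$ in
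the $d$-dimensional representation. For every $\rho:\Z^N\to G$ we have
$\rho(a_-)\in\so{d}$, since $g-g^{-1}\in\so{d}$ for $g\in\SO{d}$. Hence
$$L_a(\rho)=\tfrac12\big(\Tr\rho(a_+)-(d-2n)\,a_+(1)\big)\,\mathrm{Id}
+2\,\sigma(\rho(a_-))$$
defines a $G$-equivariant morphism $\Hom(\Z^N,G)\to\End(S)$. For
$\rho\in\T^N$, the operator $L_a(\rho)$ multiplies $s_\ve$ by
$$\sum_i\big(a_+(x_i)+\ve_i\,a_-(x_i)\big)=\sum_i a(x_i^{\ve_i}).$$
Substitute $L_a,L_{a^2},\dots,L_{a^n}$ into Newton's expression for the product
of $n$ variables in terms of their power sums, with the factors of each
monomial in any fixed order. The result is an equivariant morphism $P_a$ such
that $P_a(\rho)$ multiplies $s_\ve$ by $\prod_i a(x_i^{\ve_i})$ for
$\rho\in\T^N$. Summing over $\ve$, we see that the invariant functions
$$\Tr\big(\sigma(\rho(\gamma))P_a(\rho)\big)\quad\text{and}\quad
\Tr\big(\eta\,\sigma(\rho(\gamma))P_a(\rho)\big)$$
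restrict to \eqref{e-spin} with the plus and the minus sign, respectively.
\medskip

\noindent{\bf The group $G_2\subset\SO{7}$.}
Here $\T^N$ is given by $x_1x_2x_3=1$, and $W$ is the product of $S_3$ and the
group generated by the simultaneous inversion of the $x_i$. By the case of
$\SL{3}$ and Newton's identities, $\C[\T^N]^{S_3}$ is generated by the sums
$p_a=a(x_1)+a(x_2)+a(x_3)$ with $a\in A_\pm$. The inversion sends $p_a$ to
$\pm p_a$. So $\C[\T^N]^W$ is generated by the $p_a$ with $a\in A_+$ and the
$p_ap_b$ with $a,b\in A_-$. The former equal $\frac12(\Tr\rho(a)-a(1))$ and
lie in $R$.

For the latter, let $q:\so{7}\to\g_2^\perp$ be the orthogonal projection with
respect to the trace form. It is $G_2$-equivariant. The matrix
$z=\diag(1,-1,1,-1,1,-1,0)$ lies in $\g_2^\perp$: it is orthogonal to the Lie
algebra of $\T$, given by $h_1+h_2+h_3=0$, and, being fixed by $\T$, to all
root spaces. For $\rho\in\T^N$ and $a\in A_-$, the matrix
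$\rho(a)-\frac13p_az$ lies in the Lie algebra of $\T$, so
$q(\rho(a))=\frac13p_az$. Hence
$$p_ap_b=\tfrac32\Tr\big(q(\rho(a))\,q(\rho(b))\big)\in R.$$

\noindent{\bf The general case} (cf.~\cite{FLS} for a similar reduction).
The equality $R=\C[\T^N]^W$ is trivial for tori and passes to products of
groups. Any $G$ as in the theorem is a quotient $\tilde G/C$, where $\tilde G$
is a product of a torus and of groups $\SL{n}$, $\Sp{n}$, $\Spin{d}$, $G_2$,
and $C$ is finite and central. The preimage $\tilde\T$ of $\T$ is a maximal
torus of $\tilde G$ containing $C$. Let $f\in\C[\T^N]^W$. By the cases above,
its pullback to $\tilde\T^N$ extends to an invariant function on
$\Hom(\Z^N,\tilde G)$ and then, as $\tilde G$ is reductive, to an invariant
function on $\tilde G^N$. Averaging over translations by $C^N$ preserves the
invariance and the values on $\tilde\T^N$. The average descends to an invariant
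function on $G^N$ which restricts to $f$. Hence $f\in R$.
\qed

\end{document}
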